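\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\def\a{\alpha}
\def\d{\delta}
\def\e{\varepsilon}
\def\si{\sigma}

\begin{document}

\title[Continued fractions and rational torsion]
{Two-periodic continued fractions,\\ rational torsion on hyperelliptic Jacobians,\\ and Flynn's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperelliptic curves, rational torsion, continued fractions, Hankel determinants, polynomial Pell equation.}
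\subjclass{Primary: 11G30, 11A55. Secondary: 14H40, 11C20.}

\begin{abstract}
We study the hyperelliptic curves attached to $2$-periodic continued fractions.
We prove that every integer $N\geq10$ is the order of a rational point on the Jacobian of a hyperelliptic curve over $\Q$ of genus less than $\sqrt{N/2}$; earlier bounds were linear in~$N$.
In a prescribed genus~$g$ all orders up to $g^{3/2}/16$ occur, so that Flynn's conjecture holds with an arbitrary constant when $g$ is large.
We also find points of order $(8-o(1))g^2$, about twice the largest order previously known.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

This paper is about the orders of rational torsion points on Jacobians of hyperelliptic curves over~$\Q$.
For a curve of genus~$g$, all orders up to $3g$ are known to occur, and so are some special orders of size~$g^2$.
Our subject is the range in between.
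It turns out that, if the genus is allowed to drop below~$g$, no integer up to $2g^2+5g+2$ is missing.

The curves resemble those of certain quadratic power series whose Hankel determinants are periodic, with a period quadratic in the genus.

\subsection{Torsion orders: known results}

We say that an integer $N\geq1$ is \emph{realized in genus~$g$} if there is a hyperelliptic curve of genus~$g$ over~$\Q$ whose Jacobian has a rational point of order~$N$.
The divisors of a realized integer are realized.

Flynn~\cite{Fl1} conjectured that, for some constant~$\kappa$, every $N\leq\kappa g$ is realized in genus~$g$.
Lepr\'evost~\cite{Le2} proved this with $\kappa=3$.
Sadek and Suluyer~\cite{SS1} added those integers of $[3g,4g+1]$ that satisfy a partition condition.

Larger orders are known in special cases.
For even~$g$, Flynn~\cite{Fl2} realized the interval $[g^2+2g+1,\,g^2+3g+1]$.
Lepr\'evost~\cite{Le1,Le3} realized, among others,
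$$
2g^2+2g+1,\qquad 2g^2+3g+1,\qquad 2g^2+4g+1,\qquad 4g^2+2g .
$$
Further families were given in~\cite{PPW2}, and the orders $4g^2+2g-2$ and $4g^2+2g-4$ in~\cite{SS2}.
We know of no earlier construction that exceeds $(4+o(1))g^2$.

Sadek and Suluyer ask in the introduction of~\cite{SS1} whether the integers lying between the linear and the quadratic bounds are torsion orders on hyperelliptic Jacobians.

\subsection{Continued fractions: a motivating example}

Let $\Phi$ be the $q$-deformation of the metallic number $(n+\sqrt{n^2+4})/2$, and put $[n]_q=1+q+\cdots+q^{n-1}$.
The formulas of Ovsienko and Pedon~\cite{OP} give two $1$-periodic expansions
\begin{equation}\label{TwoFr}
q\,\Phi\;=\;\cfrac{q}{T_-+\cfrac{q}{T_-+\cfrac{q}{\ddots}}}
\;=\;q[n]_q+\cfrac{q^{2n+1}}{T_++\cfrac{q^{2n+1}}{T_++\cfrac{q^{2n+1}}{\ddots}}}
\end{equation}
where $T_\pm=(1+q^n)(1-q)\pm q[n]_q$.
For $n=1,2$ they converted such short fractions into periodic H-fractions in the sense of Han~\cite{Han}.
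They deduced that the Hankel determinants of~$\Phi$ repeat up to sign with period $2n(n+1)$, and conjectured this for all~$n$.
The conjecture was proved in~\cite{HP}.

A periodic H-fraction of a quadratic series corresponds to a torsion point; see Section~\ref{DictSec}.
From this point of view, the feature of~\eqref{TwoFr} that matters is that one series has \emph{two} $1$-periodic fractions with monomial numerators.
Each fraction gives a relation in the Jacobian, and the long period is governed by the determinant of the two relations.
Our curves also carry two such relations, but the numerators may have further factors, which we use to adjust the period and the genus independently.

\subsection{Main results}

Our first result gives a full interval of orders in each genus.

\begin{thm}\label{AllThm}
Let $g\geq2$. Every integer $N$ such that
$$
g(2g+1)\;\leq\; N\;<\;(g+1)(2g+3)
$$
is realized in genus~$g$.
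\end{thm}

These intervals partition the integers $N\geq10$, and every smaller integer has a multiple in $[10,20]$.
We obtain the following answer to the question of~\cite{SS1}.

\begin{cor}\label{AllCor}
Every $N\geq10$ is realized in some genus less than $\sqrt{N/2}$.
For $g\geq2$, every $N\leq2g^2+5g+2$ is realized in some genus at most~$g$.
\end{cor}

Prescribing the genus exactly is harder, since we know no way of raising the genus of a hyperelliptic curve by one while keeping a torsion point.

\begin{thm}\label{GenusThm}
Let $g\geq2$. Every integer $N\leq g^{3/2}/16$ is realized in genus~$g$.
\end{thm}

Thus the assertion of Flynn's conjecture holds with any given constant~$\kappa$ as soon as $g\geq256\kappa^2$.
Our last result concerns the largest order.

\begin{thm}\label{LargeThm}
For every $\e>0$ and every sufficiently large~$g$, some integer $N>(8-\e)g^2$ is realized in genus~$g$.
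\end{thm}

For instance, $570$ is realized in genus~$10$, where $4g^2+2g=420$.

Two questions are not settled here.
We do not know whether all the integers between $g^{3/2}/16$ and $2g^2$ are realized in genus \emph{exactly}~$g$, nor whether the largest order can grow faster than~$g^2$.

The ingredients have a history.
Bounding an order by the determinant of two relations is the method of Flynn and Lepr\'evost.
Discriminants of the kind we use were studied over~$\Z$ by Shanks~\cite{Sha} and Yamamoto~\cite{Yam}, and systematically by Patterson, van der Poorten and Williams~\cite{PPW1}.
The latter authors carried them over to function fields in~\cite{PPW2}, which is the work closest to ours.
As the list above shows, some individual orders in Theorem~\ref{AllThm} are already known.
Our contribution is the choice of families that leave no gap, the use of square factors to control the genus, and the use of cyclotomic square factors in Theorem~\ref{LargeThm}.

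\medbreak
\noindent\textbf{Organization}.
Section~\ref{FracSec} introduces the continued fractions and their curves.

In Section~\ref{LatSec}, we determine the relations between two divisor classes on these curves, and give two criteria for computing the genus.

Section~\ref{ProofSec} contains the proofs of Theorems~\ref{AllThm}, \ref{GenusThm} and~\ref{LargeThm}.

Section~\ref{ExSec} collects examples and a consequence for Hankel determinants.

\section{Two-periodic continued fractions and their curves}\label{FracSec}

In this section, we describe the class of curves used throughout the paper.

\subsection{The discriminant}

Let $a,b,c\in\Q[x]$ be nonzero, and consider the $2$-periodic continued fraction
$$
\frac{\theta}{a}\;=\;\cfrac{c/a}{1-\cfrac{b/a}{1-\cfrac{c/a}{1-\cfrac{b/a}{\ddots}}}}
$$
We only use the equation that it satisfies,
\begin{equation}\label{PerEq}
\theta=\cfrac{c}{1-\cfrac{b}{a-\theta}}\,.
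\end{equation}
In terms of $\theta$ and $\theta'=\theta-c$, it takes the two forms
\begin{equation}\label{QuadEq}
\theta^2-(a-b+c)\,\theta+ac=0,
\qquad
\theta'^2-(a-b-c)\,\theta'+bc=0 .
\end{equation}
Each form is the equation of a $1$-periodic fraction, with numerators $ac$ and $bc$ respectively.
As in~\eqref{TwoFr}, the two fractions differ by a polynomial.
Their common discriminant is symmetric in $a,b,c$:
\begin{equation}\label{KEq}
\begin{array}{rcl}
K(a,b,c)&=&a^2+b^2+c^2-2ab-2bc-2ca\\[4pt]
&=&(b-c)^2-a\,(2b+2c-a).
\end{array}
\end{equation}

\subsection{Admissible triples}

Let $h,r,s,t\in\Q[x]$ be nonzero and pairwise coprime, with $k=\deg h\geq1$.
Let $n\geq1$ and $m\geq0$, and put
$$
a=r\,h^n,\qquad b=s\,h^m,\qquad c=t .
$$
The degrees of $a,b,c$ are denoted by $A,B,C$.
Let $S$ be the monic squarefree polynomial whose roots are the multiple roots of $rst$, and let $\omega$ be the number of simple roots of~$rst$.

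\begin{defn}
The triple $(a,b,c)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] One has $B\leq A$, $C<A$ and $\deg(a-b)=A$, and $b-c$ is prime to~$h$.
\item[(A2)] The roots of $rst$ have multiplicity at most~$2$. One has $b=c$ at the roots of~$r$, $a=c$ at the roots of~$s$, and $a=b$ at the roots of~$t$.
\item[(A3)] The polynomial $D=K(a,b,c)/S^2$ is squarefree of degree at least~$4$.
\end{enumerate}
\end{defn}

By~\eqref{KEq} and its symmetric versions, (A2) implies that $S^2$ divides~$K$, and that every simple root of $rst$ is a simple root of~$K$.
By~(A1), $K/(a-b)^2$ tends to~$1$ at infinity.
Therefore the smooth projective curve $X:\ y^2=D(x)$ has two rational points at infinity, and its genus is
\begin{equation}\label{GenusEq}
g=A-\deg S-1 .
\end{equation}
We write $J$ for its Jacobian, and a bar for the hyperelliptic involution.
Let $P$ be the point at infinity where $Sy/(a-b)=-1$.

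At the zeros of~$h$ one has $K=(b-c)^2\neq0$.
The divisor of zeros of~$h$ on~$X$ is thus $E+\bar E$, where $E$ is the part on which $Sy=b-c$.
The divisor $E$ is rational of degree~$k$, and it is disjoint from~$\bar E$.

\subsection{H-fractions and the points at infinity}\label{DictSec}

We recall the classical dictionary, which goes back to Abel; see~\cite{AR} and~\cite[Section~2]{SS1}.
Let $D$ be squarefree of degree $2g+2$, with square leading coefficient.
The continued fraction of $\sqrt D$ in $\Q((1/x))$ is periodic if and only if $P-\bar P$ has finite order~$\nu$ in~$J$.
In that case, $\nu$ is the sum of the degrees of the partial quotients over a quasi-period.
Exactly one of these degrees equals $g+1$, and the others are smaller.

Remove the polynomial part of $\sqrt D$, multiply by~$x$, and put $q=1/x$.
This gives a power series $f_D(q)$ whose H-fraction is the above continued fraction.
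By~\cite[Theorem~2.1]{Han}, the nonzero Hankel determinants of $f_D$ are those whose size is a partial sum of the degrees.
Hence $\nu$ is the least period of the pattern of zeros in the Hankel sequence.

\begin{ex}\label{MetalEx}
Take $h=x$ and
$$
a=-(x^2-x+1)\,x^n,\qquad b=-x,\qquad c=(x-1)^2 .
$$
Conditions (A1) and (A2) hold, and $D=T_-^2+4x$ with $q$ replaced by~$x$.
This is the curve of~\eqref{TwoFr}.
\end{ex}

\begin{rem}
When $b=h$ and $c=1$, the long continued fraction is visible directly.
By~\eqref{PerEq}, the functions $F_j=\theta/h^j$ satisfy
$$
F_j=\cfrac{1}{h^j-\cfrac{1}{r\,h^{n-j-1}-F_{j+1}}}\,,\qquad 0\leq j<n .
$$
For $h=x$, one shift of the coefficients therefore amounts to two steps of the continued fraction.
This is the kind of link between a series and its shifts that is used in~\cite{OP}.
For general triples it is shorter to follow the divisors of $\theta$ and~$\theta'$, as we do next.
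\end{rem}

\section{The lattice of relations}\label{LatSec}

In this section, we compute the period attached to an admissible triple.
We then give two tools for checking~(A3).

\subsection{Two relations}

For divisors on $X$ over $\overline\Q$, write $Z\equiv Z'$ if $Z-Z'$ is linearly equivalent to a multiple of $P+\bar P$.
Then $\bar Z\equiv-Z$.
The classes of even degree modulo $\equiv$ form the group $J(\overline\Q)$, and rational divisors give rational points.

Let $W_r,W_s,W_t$ be the sums of the Weierstrass points above the simple roots of $r,s,t$.
Let $\cW$ be the group of classes generated by these $\omega$ points.
It is killed by~$2$.

\begin{lem}\label{RelLem}
For an admissible triple one has
\begin{equation}\label{RelEq}
\begin{array}{rcl}
nE+(A-C)\,P&\equiv&W_r+W_t,\\[4pt]
-mE+(2A-B-C)\,P&\equiv&W_s+W_t .
\end{array}
\end{equation}
\end{lem}

\begin{proof}
The functions $\theta=(a-b+c+Sy)/2$ and $\theta'=\theta-c$ satisfy~\eqref{QuadEq}.
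They are regular away from infinity, and their norms are $ac$ and~$bc$.

On $E$ one has $\theta=0$, $\bar\theta=c-b\neq0$ and $\theta'=-c\neq0$.
Above the zeros of~$h$, the divisor of $\theta$ is therefore $nE$, and that of $\theta'$ is $m\bar E\equiv-mE$.

Let $x_0$ be a root of $rt$, of multiplicity $e\leq2$.
By~(A2), the trace of $\theta$ vanishes at~$x_0$, while its norm vanishes to order~$e$.
The Newton polygon shows that $\theta$ and $\bar\theta$ both have order $e/2$ with respect to $x-x_0$.
The contribution of $x_0$ to the divisor of $\theta$ is thus the Weierstrass point if $e=1$, and the whole fibre, which is $\equiv0$, if $e=2$.
The same argument applies to $\theta'$ at the roots of~$st$.

Finally, both functions have a pole of order $A$ at~$\bar P$.
Their norms have degrees $A+C$ and $B+C$, so their orders at~$P$ are $-C$ and $A-B-C$.
Adding up and using $\bar P\equiv-P$ gives~\eqref{RelEq}.
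\end{proof}

Let $\Lambda_0\subset\Z^2$ be the lattice spanned by
$$
v_1=(n,\;A-C),\qquad v_2=(-m,\;2A-B-C).
$$
Its index is
\begin{equation}\label{DeltaEq}
\d=n\,(2A-B-C)+m\,(A-C)>0 .
\end{equation}
In Example~\ref{MetalEx} one finds $\d=2n(n+1)$, the period of~\cite{OP}.

\subsection{There are no other relations}

Put
$$
\Lambda=\{(p,q)\in\Z^2:\ pE+qP\in\cW\}.
$$
Lemma~\ref{RelLem} says that $\Lambda_0\subset\Lambda$.
We use the following standard fact.

\begin{lem}\label{GapLem}
An effective divisor $Z\equiv0$ of degree less than $2g+2$ is the pull-back of a divisor on the $x$-line.
\end{lem}

\begin{proof}
One has $Z=\operatorname{div}f+j(P+\bar P)$ with $j\leq g$ and $f=U(x)+V(x)y$, where $U,V$ are polynomials.
If $V\neq0$, then $f-\bar f=2Vy$ has poles of order at least $g+1$, which is impossible.
\end{proof}

\begin{prop}\label{ExactProp}
Suppose that the triple is admissible and that
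\begin{equation}\label{MinkEq}
k\,\d<(2g+2-\omega)^2 .
\end{equation}
Then $\Lambda=\Lambda_0$.
\end{prop}

\begin{proof}
Put $R=2g+2-\omega>0$, and let $(p,q)\in\Lambda$ be nonzero.
Replacing $E$ or $P$ by its conjugate when the coefficient is negative, we obtain an effective divisor $Z\equiv0$ of degree at most $k|p|+|q|+\omega$.
It is not invariant under the involution, because $E\cap\bar E=\emptyset$ and $P\neq\bar P$.
By Lemma~\ref{GapLem}, $k|p|+|q|\geq R$.

The region $k|p|+|q|<R$ has area $2R^2/k$.
Minkowski's theorem gives $[\Z^2:\Lambda]\geq R^2/(2k)>\d/2$.
Hence $[\Lambda:\Lambda_0]<2$.
\end{proof}

\begin{cor}\label{OrderCor}
Keep the hypotheses of Proposition~\ref{ExactProp}.
Suppose that $k=1$, and that $w$ is the Weierstrass point above a rational simple root of~$rst$.
Then the kernel of the homomorphism
$$
\pi:\Z^2\to J(\Q),\qquad \pi(p,q)=p\,(E-w)+q\,(P-w),
$$
contains $2\Lambda_0$ and is contained in~$\Lambda_0$.
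If the four entries of $v_1,v_2$ are coprime, then $J(\Q)$ has a point of order~$\d$.
\end{cor}

\begin{proof}
Since $w\in\cW$, one has $\pi(p,q)\in\cW$ if and only if $(p,q)\in\Lambda=\Lambda_0$.
As $2\cW=0$, the first assertion follows.
The image of $\pi$ is then a finite group that maps onto $\Z^2/\Lambda_0$.
The latter is cyclic of order~$\d$ when the entries are coprime.
\end{proof}

\subsection{Two criteria for simple roots}

The first criterion applies when one of $a,b,c$ is small.

\begin{lem}\label{LocalLem}
Let $f_1,f_2,f_3$ be holomorphic near $(z,\e)=(\zeta,0)$.
Suppose that $f_1=f_2\neq0$ and $\partial_z(f_1-f_2)\neq0$ at this point, and that
$$
f_3=\e^{j}\,(z-\zeta)^e\times(\text{a unit}),\qquad j\geq1,\quad e\in\{0,1,2\}.
$$
If $e>0$, suppose also that $f_1=f_2$ on $z=\zeta$.
Then, for small $\e\neq0$, the function $K(f_1,f_2,f_3)$ has two zeros near~$\zeta$, counted with multiplicity.
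They are simple if $e\leq1$, and they form a double zero at $\zeta$ if $e=2$.
\end{lem}

\begin{proof}
Choose square roots of $f_1,f_2$ that agree at $(\zeta,0)$. Then
$$
K=\bigl((\sqrt{f_1}+\sqrt{f_2})^2-f_3\bigr)\bigl((\sqrt{f_1}-\sqrt{f_2})^2-f_3\bigr),
$$
and the first factor is a unit.
In the local coordinate $u=\sqrt{f_1}-\sqrt{f_2}$, the second factor is $u^2-\e^ju^e\times(\text{a unit})$.
The three cases follow.
\end{proof}

The second criterion applies to families.

\begin{lem}\label{PencilLem}
Let $a,b,c\in\Q[x,\lambda]$ and $S\in\Q[x]$, with $D=K(a,b,c)/S^2\in\Q[x,\lambda]$.
Suppose that
\begin{enumerate}
\item[(i)] $D$ is not divisible by $(x-x_0)^2$ for any $x_0\in\overline\Q$;
\item[(ii)] outside finitely many lines $x=\mathrm{const}$, the map $(x,\lambda)\mapsto(a/c,b/c)$ is defined and \'etale at every point of $D=0$.
\end{enumerate}
Then $D$ is squarefree in $x$ for all but finitely many values of~$\lambda$.
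\end{lem}

\begin{proof}
The conic $K(\,\cdot\,,\,\cdot\,,1)=0$ is smooth.
By~(ii), the curve $D=0$ is smooth outside finitely many vertical lines.
By~(i), these lines are not multiple components.
So $D$ is squarefree in $\Q[x,\lambda]$, and its discriminant with respect to~$x$ is a nonzero polynomial in~$\lambda$.
\end{proof}

\section{Rational points of prescribed order}\label{ProofSec}

In this section, we prove the three theorems of the introduction.

\subsection{Consecutive orders. Proof of Theorem~\ref{AllThm}}\label{AllSec}

Take $h=x$, and let $\e>0$ be a small rational number.
We use the triples
\begin{equation}\label{FamOne}
a=x^n\,\frac{1-\e x}{1-\e},\qquad
b=(\e x)^m\Bigl(\frac{\e(x-1)}{1-\e}\Bigr)^{e},\qquad
c=1,
\end{equation}
with $e\in\{0,1,2\}$ and $1\leq m+e\leq n+1$, and the triples
\begin{equation}\label{FamTwo}
a=x^n\,\frac{(x-\e)^2}{1-\e},\qquad
b=(1-\e)\,x^m,\qquad
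c=\e^m(1-x),
\end{equation}
with $1\leq m\leq n+1$. In both cases $n\geq2$.

(a) \emph{Admissibility of~\eqref{FamOne}.}
One has $b=1$ at $x=1/\e$ and $a=1$ at $x=1$, which gives~(A2).
If $B=A$, the leading coefficients of $a$ and $b$ have sizes $\e$ and $\e^{n+1}$, so they do not cancel.
Also $b(0)\neq1$.
This gives~(A1).

Apply Lemma~\ref{LocalLem} to $(f_1,f_2,f_3)=(a,c,b)$ at each $n$-th root of unity.
We obtain $2n$ zeros of~$K$.
They are simple, apart from a double zero at $x=1$ when $e=2$.
The point $1/\e$ is another simple zero.
Since $\deg K=2n+2$, a single zero remains, and it is necessarily simple.
Hence (A3) holds.

(b) \emph{Admissibility of~\eqref{FamTwo}.}
One has $b=c$ at $x=\e$ and $a=b$ at $x=1$, which gives~(A2), and (A1) is clear.
Apply Lemma~\ref{LocalLem} to $(a,b,c)$ at the $(n+2-m)$-th roots of unity.
This gives $2(n+2-m)$ simple zeros.

Next, put $x=\e z$ and divide the triple by~$\e^m$.
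Then $b,c,a$ become
$$
(1-\e)z^m,\qquad 1-\e z,\qquad \e^{\,n+2-m}\,\frac{z^n(z-1)^2}{1-\e}\,.
$$
Lemma~\ref{LocalLem}, applied at the $m$-th roots of unity, gives $2m$ further zeros.
They are simple, apart from the double zero $x=\e$.
Since $\deg K=2n+4$, we have found all the zeros, and (A3) holds.

(c) \emph{The orders.}
Formula~\eqref{DeltaEq} gives $\d=n(2n+2-e)+m$ for~\eqref{FamOne}, and $\d=n(2n+3)+m$ for~\eqref{FamTwo}.
By~\eqref{GenusEq}, each row of the following table produces curves of genus~$g$.
$$
\begin{array}{l|c|c|l|c}
\text{triple}&n&m&\qquad\d&\omega\\ \hline
\eqref{FamOne},\ e=1&g&0,\ldots,g&2g^2+g+m&2\\
\eqref{FamOne},\ e=0&g&1,\ldots,g+1&2g^2+2g+m&1\\
\eqref{FamTwo}&g&1,\ldots,g+1&2g^2+3g+m&1\\
\eqref{FamOne},\ e=2&g+1&0,\ldots,g&2g^2+4g+2+m&1
\end{array}
$$
The values of $\d$ fill the interval $[2g^2+g,\;2g^2+5g+2]$.

Inequality~\eqref{MinkEq} holds for $g\geq2$.
Indeed, $\d\leq2g^2+2g<(2g)^2$ in the first row, and $\d\leq(2g+1)(g+2)<(2g+1)^2$ in the others.
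In all cases $rst$ has a rational simple root, and $v_1=(n,n+1)$ has coprime entries.
Corollary~\ref{OrderCor} provides a rational point of order~$\d$.
This proves Theorem~\ref{AllThm}. \qed

\subsection{Prescribed genus. Proof of Theorem~\ref{GenusThm}}\label{GenusSec}

By Lepr\'evost's theorem~\cite{Le2}, every $N\leq3g$ is realized in genus~$g$.
We may thus assume that $3g<N\leq g^{3/2}/16$, and in particular $g>2304$.
Put $G=g+1$.
We will use a triple
\begin{equation}\label{FamThree}
a=\rho\,\tau^2h^n,\qquad b=h,\qquad c=t,
\end{equation}
where $\rho,\tau,t$ are squarefree of degrees $2u,i,2v$, and $h$ has large degree~$k$.

(a) \emph{Choice of the degrees.}
Write $N=nG+\si$ with $-G/7\leq\si<6G/7$.
Then $n\geq3$ and $n\leq\frac87N/G\leq\sqrt G/14$, so that
\begin{equation}\label{SmallEq}
26\,n^2<G/7 .
\end{equation}
We claim that there are integers $u\geq1$, $i,v\geq0$ and $k$ such that
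\begin{equation}\label{DegEq}
\begin{array}{ll}
\si=(n+1)(i-v)+u,\qquad&G=kn+2u+i,\\[4pt]
v\leq u,&k>i+2u+2v .
\end{array}
\end{equation}

Write $z_\pm=\max(\pm z,0)$.
Choose $u\equiv\si \pmod{n+1}$ with
$$
\frac{\si_-}{n}+n+1\;\leq\; u\;<\;\frac{\si_-}{n}+2n+2,
$$
and put $j=(\si-u)/(n+1)$.
Choose $i\equiv G-2u\pmod n$ with $j_+\leq i<j_++n$.
Put $v=i-j\geq0$ and $k=(G-2u-i)/n$.
The two equalities in~\eqref{DegEq} then hold.

The lower bound on~$u$ gives
$$
v<j_-+n\leq\frac{u+\si_-}{n+1}+n\leq u .
$$
Since $j_+\leq\si_+/(n+1)$, the upper bound on $u$ and~\eqref{SmallEq} give
$$
(n+1)\,i+(4n+2)\,u\;<\;\si_++6\si_-+(n+1)(9n+4)\;\leq\;\tfrac67G+26n^2\;<\;G .
$$
This means that $k>i+4u$, and the claim follows.

(b) \emph{Choice of the polynomials.}
Take coprime squarefree polynomials $\tau,t$ of degrees $i$ and~$2v$.
Take a nonzero $\rho_0$ of degree less than $2u$ with $\rho_0\tau^2\equiv1\pmod t$, and a polynomial $f_0$ of degree $2u-2v$ prime to~$\rho_0$.
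The rational function $\rho_0/(tf_0)$ is not constant.
So, for all but finitely many $\lambda_0\in\Q$, the polynomial $\rho=\rho_0+\lambda_0tf_0$ is squarefree of degree~$2u$ and prime to~$\tau t$.
Fix such a~$\rho$.

Let $h_0$ be the polynomial of degree less than $\deg(\rho\tau t)$ such that
$$
h_0\equiv t\pmod{\rho\tau},\qquad h_0\equiv1\pmod t .
$$
The polynomial $K_0=K(\rho\tau^2h_0^n,h_0,t)$ is divisible by~$\tau$.
It is nonzero, since the roots of $\rho$ are simple roots of~$K_0$ by~\eqref{KEq}.
Choose $f$ of degree $k-i-2u-2v$ prime to~$K_0$, and put
$$
h=h_0+\lambda\,\rho\,\tau\,t\,f .
$$
For every $\lambda\in\Q^*$, the polynomial $h$ has degree~$k$ and is prime to $\rho\tau t$.
The triple~\eqref{FamThree} satisfies (A1) and~(A2), and $S$ is a constant multiple of~$\tau$.

(c) \emph{Condition} (A3).
We apply Lemma~\ref{PencilLem}. For~(i), there are four cases.
\begin{itemize}
\item A root of $\rho t$ is a simple root of $K$, for every~$\lambda$.
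\item At a root of $f$ one has $K=K_0\neq0$.
\item At a root of $\tau$ one has $K/\tau^2=((h-t)/\tau)^2-4\rho\,t^{n+1}$.
The value of $(h-t)/\tau$ there is a nonconstant function of~$\lambda$, because $\rho tf$ does not vanish.
\item At any other point, some value of $\lambda$ gives $h=0$, and then $K=t^2\neq0$.
\end{itemize}

For~(ii), note that $h\neq0$ on the curve $K=0$ outside the lines $t=0$.
Where $b/c\neq0$, we may replace the coordinates $(a/c,\,b/c)$ by
$$
\frac{a/c}{(b/c)^n}=\rho\,\tau^2t^{n-1},\qquad \frac bc=\frac ht\,.
$$
The Jacobian of these two functions is $(\rho\tau^2t^{n-1})'\,\rho\tau f$, a nonzero polynomial in $x$ alone.
Thus the triple is admissible for all but finitely many $\lambda\in\Q$.

(d) \emph{The order.}
One has $A=kn+2u+2i=G+i$, so the genus is~$g$ by~\eqref{GenusEq}.
By~\eqref{DeltaEq} and~\eqref{DegEq},
$$
\d=n(2A-k-2v)+A-2v=2\bigl(nG+(n+1)(i-v)+u\bigr)=2N .
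$$
Moreover $\omega=2u+2v<k\leq G/n\leq G/3$, so that
$$
k\,\d<\frac{2(n+1)}{n}\,G^2\leq\frac83\,G^2<\frac{25}{9}\,G^2\leq(2G-\omega)^2 .
$$
Hence $\Lambda=\Lambda_0$ by Proposition~\ref{ExactProp}.

Since $m=1$, the group $\Z^2/\Lambda_0$ is generated by $(0,1)$.
Therefore $qP\in\cW$ if and only if $2N$ divides~$q$.
As $P-\bar P\equiv2P$, the order of $P-\bar P$ is a multiple of~$N$.
By~\eqref{RelEq},
$$
N(P-\bar P)\equiv W_r+(n+1)W_t .
$$
The right side is equivalent to a nonempty sum of at most $\omega$ distinct Weierstrass points.
It has order~$2$ by Lemma~\ref{GapLem}.
So $P-\bar P$ has order exactly~$2N$, and $2(P-\bar P)$ has order~$N$.
This proves Theorem~\ref{GenusThm}. \qed

\subsection{Cyclotomic factors. Proof of Theorem~\ref{LargeThm}}\label{LargeSec}

If $b=x^m$ and $c=1$, then any divisor of $x^m-1$ may be put twice in~$r$.
It then counts twice in~$A$, but only once in the genus.

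\begin{prop}\label{CycProp}
Let $m$ be an odd multiple of~$3$, and let $\tau\in\Q[x]$ be a monic divisor of $(x^m-1)/(x^3-1)$, of degree~$i$.
Put $I=2i+3$, and let $n\geq1$ satisfy $n+I\geq m$ and $\gcd(n,I,m)=1$.
Then the integer
$$
4n^2+2I\,(2n+m)
$$
is realized in genus $n+i+2$.
\end{prop}

\begin{proof}
Take $h=x$ and
$$
a=\a\,(x^3-1)\,\tau^2x^n,\qquad b=x^m,\qquad c=1 .
$$
Conditions (A1) and (A2) hold for $\a\in\Q\setminus\{0,1\}$, with $A=n+I$, $S=\tau$ and $\omega=3$.

We apply Lemma~\ref{PencilLem} with $\lambda=\a$.
The Jacobian of $(a,b)$ is a nonzero polynomial in~$x$, which gives~(ii).
For~(i), the roots of $x^3-1$ are simple roots of~$K$, and $K=1$ at $x=0$.
At a root of $\tau$, the value of $K/\tau^2$ has degree~$1$ in~$\a$.
At any other point, $K$ has degree~$2$ in~$\a$.
So the triple is admissible for all but finitely many~$\a$, and the genus is $g=n+i+2$.

One has $\d=2n^2+I(2n+m)$ and $2g+2-\omega=2n+I$.
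Since $m\leq n+I$,
$$
\d\leq2n^2+3nI+I^2<(2n+I)^2 ,
$$
and Corollary~\ref{OrderCor} applies, with $w$ the Weierstrass point above $x=1$.

Let $w',w''$ be the Weierstrass points above the two other cube roots of unity.
The sum of the entries of $v_1=(n,A)$ is odd, and that of $v_2=(-m,2A-m)$ is even.
Hence~\eqref{RelEq} gives
$$
\pi(v_1)\equiv W_r+w\equiv w'+w'',\qquad \pi(v_2)=0 .
$$
The class $w'+w''$ has order~$2$ by Lemma~\ref{GapLem}.
The kernel of $\pi$ is therefore spanned by $2v_1$ and~$v_2$, and the image has order~$2\d$.
The image is cyclic, because $\gcd(2n,2A,m)=\gcd(n,I,m)=1$.
\end{proof}

We now prove the theorem. Let $\varphi$ be Euler's function, and fix $\eta>0$.
The product of $1-1/p$ over the primes $p\equiv2\pmod3$ tends to~$0$.
So we can multiply $3$ by distinct large primes $p\equiv2\pmod 3$ to obtain an odd integer $M>3$ with
$$
\tfrac12<\varphi(M)/M<\tfrac12+\eta .
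$$
Note that $3$ does not divide~$\varphi(M)$.
Let $\Phi_M$ be the cyclotomic polynomial.
For $j\geq0$, put
$$
\ell=\frac M3\,(6j+1),\qquad m=M\ell,\qquad \tau=\Phi_M(x^\ell),\qquad i=\varphi(M)\,\ell .
$$
Then $\tau$ divides $(x^m-1)/(x^3-1)$, and $2i>m$.
The prime $3$ does not divide~$i$, while every other prime factor of $m$ does.
Hence $\gcd(2i+3,m)=1$, and Proposition~\ref{CycProp} applies for every $n\geq1$.

Given a large $g$, take the largest $j$ such that $i\leq g-3$, and put $n=g-2-i$.
Then $g-i$ is bounded in terms of~$M$.
The order realized in genus~$g$ exceeds
$$
4\,i\,m=\frac{4M}{\varphi(M)}\,i^2>\frac{8\,i^2}{1+2\eta}\,.
$$
As $\eta$ is arbitrary, this proves Theorem~\ref{LargeThm}. \qed

\section{Miscellaneous examples and consequences}\label{ExSec}

In this section, we write down some of the curves and return to Hankel determinants.

\subsection{Explicit curves}

Theorem~\ref{AllThm} gives all orders from $10$ to $20$ in genus~$2$, from $21$ to $35$ in genus~$3$, and from $36$ to $54$ in genus~$4$.

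\begin{ex}
(a) Take $n=3$, $e=1$ and $m=2$ in~\eqref{FamOne}.
For small rational $\e>0$, the curve
$$
y^2=K\bigl(x^3(1-\e x),\ \e^3x^2(x-1),\ 1-\e\bigr)
$$
has genus~$3$, and its Jacobian has a rational point of order~$23$.

(b) Take $m=15$, $\tau=\Phi_5$ and $n=4$ in Proposition~\ref{CycProp}.
For all but finitely many $\a\in\Q$, the curve
$$
y^2=(x^3-1)\Bigl((x^3-1)\bigl(\Phi_{15}(x)-\a\,x^4\,\Phi_5(x)\bigr)^2-4\a\,x^4\Bigr)
$$
has genus~$10$, and its Jacobian has a rational point of order~$570$.

(c) The choice $m=105$, $\tau=\Phi_5\Phi_{105}$ and $n=1$ realizes $22902$ in genus~$55$, where $4g^2+2g=12210$.
\end{ex}

\subsection{Infinitely many curves}

Each family of Section~\ref{ProofSec} contains infinitely many curves that are not isomorphic over~$\overline\Q$.
To see this, it suffices to find a cross-ratio of four roots of~$D$ that takes infinitely many values.

In Section~\ref{AllSec}, two roots collide as $\e\to0$, while two others stay bounded and away from them.
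A cross-ratio of these four roots is nonzero and tends to~$0$.
In Sections~\ref{GenusSec} and~\ref{LargeSec}, the $\omega\geq3$ simple roots of $rst$ do not depend on the parameter, and all the other roots of $D$ do.

\subsection{Periods of Hankel determinants}

In Section~\ref{GenusSec}, the torsion point is the difference of the two points at infinity.
The dictionary of Section~\ref{DictSec} therefore gives the following statement.

\begin{cor}
Let $\nu$ be an even integer with $6g<\nu\leq g^{3/2}/8$.
There is a squarefree polynomial $D\in\Q[x]$ of degree $2g+2$ such that the H-fraction of $f_D$ is periodic, and the pattern of zeros of its Hankel determinants has least period~$\nu$.
Equivalently, $\nu$ is the least degree of a polynomial $U\in\Q[x]$ such that $U^2-DV^2$ is a nonzero constant for some nonzero $V\in\Q[x]$.
\end{cor}

\end{document}
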